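\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\red}{/\!\!/}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oL}{\overline{L}}

\title[Reduced and equivariant Floer homology]{A single chain map identifies reduced and equivariant Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Hamiltonian action of a compact Lie group which is free on the zero level of the moment map. Sampietro Christ proved that the equivariant Floer homology of two invariant Lagrangians in that level is isomorphic, over the Novikov ring, to the Floer homology of their reductions. We give a simpler proof. Instead of mapping out of the Borel telescope, we map into one of its stages, by counting holomorphic triangles with one point constraint. No compatibility between stages has to be checked, so strip shrinking and figure-eight bubbles do not arise.
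\end{abstract}

\maketitle

\section{Introduction}

Equivariant Lagrangian Floer homology attaches a module to a pair of Lagrangians invariant under a Hamiltonian action of a compact Lie group $G$. Cazassus \cite{Caz} defined it by a telescope of Floer complexes, one for each finite-dimensional approximation of $EG$. He conjectured that it equals the Floer homology of the symplectic reduction when $G$ acts freely on the zero level. Sampietro Christ \cite{SC} rebuilt the theory over the Novikov ring, using the cascade complexes of \cite{BC,Sch}, and proved the conjecture. Our purpose is to give a simpler proof of his theorem.

Similar comparisons are known for other models. Lau, Leung and Li \cite{LLL} treat a single Lagrangian which may bound holomorphic discs, and Choa, Hu, Lau and Li \cite{CHLL} treat wrapped Fukaya categories of Liouville manifolds. Both works go through $A_\infty$ modules for Lagrangian correspondences. A version for contactomorphisms appears in \cite{CKZ}. We use none of these results.

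\subsection{Statement of the main result}

Let $(X,\omega)$ be a Hamiltonian $G$-manifold with moment map $\mu$. As in the definition of the equivariant theory, $X$ is either compact or $G$-convex at infinity (Section \ref{sec:ham}). Let $L_0,L_1\subset Z:=\mu^{-1}(0)$ be closed invariant Lagrangians which intersect cleanly and are \emph{relatively exact}: $\omega\cdot\pi_2(X,L_j)=0$. A bar denotes the quotient of a subset of $Z$ by $G$, except that $\oX:=Z/G$.

\begin{theorem}[{\cite[Theorem 1]{SC}}]\label{main}
If $G$ acts freely on $Z$, then over the Novikov ring $\Lambda_0$ with $\Z_2$ coefficients
$$FH^G_*(L_0,L_1;\Lambda_0)\cong FH_*(\oL_0,\oL_1;\Lambda_0).$$
\end{theorem}

The group may be disconnected, and there is no assumption on Maslov indices.

\subsection{Strategy of proof}

The isomorphism of \cite{SC} goes out of the telescope. This takes a quilt map from every stage and a homotopy comparing it with the next one. The homotopies count quilts with two colliding seams. One has to merge strip-like ends, shrink a strip, exclude figure-eight bubbles, and then bound areas from below uniformly in the stage.

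We go the other way, because a map into one stage is already a map into the telescope. Let $E_N$ be a large approximation of $EG$. The bundle $L_0\times_GE_N\to\oL_0$ has a section $\sigma$, and over $\oL_0\cap\oL_1$ this section inverts the classical Cartan isomorphism. We deform $\sigma_*$ into a Floer chain map by counting ordinary triangles in $\oX\times X$, with one side on the Marsden--Weinstein correspondence and one boundary point on $\sigma$. A geometric series then proves the theorem. There are no homotopies to construct.

Several ingredients are borrowed. Cazassus \cite[Section 8]{Caz} already has Kirwan morphisms in both directions, assembled from all the stages. The uniform energy gap, and the passage from zero area to $\Lambda_0$, are the method of \cite{SC}. Our arguments against bubbling and against escape to infinity are adapted from \cite{Caz,SC}. We prove all of these as needed. Evaluating a classifying map at a marked point is familiar from vortex theory \cite{GS}. The new step is to impose a section as the constraint, so that one stage suffices. From \cite{SC} we take only that the two sides of the theorem are well defined, in the sense spelled out in Section \ref{sec:def}.

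\subsection{Organization of the paper}

Section 2 collects preliminaries. Section 3 recalls the equivariant complex and computes its zero-area part. Section 4 constructs the chain map and proves the theorem.

\section{Preliminaries}

\subsection{Algebra}

The ring $\Lambda_0$ consists of the sums $\sum a_iT^{\lambda_i}$ with $a_i\in\Z_2$ and $0\le\lambda_i\to\infty$. Our complexes are ungraded, and their underlying modules are $T$-adic completions $V\hat\otimes\Lambda_0$ with $V$ a $\Z_2$-vector space. A $\Lambda_0$-linear map is \emph{$\epsilon$-gapped} if modulo $T^\epsilon$ it is the extension of a $\Z_2$-linear map, its \emph{zero-area part}. A map out of a module of finite rank is always $\epsilon$-gapped for some $\epsilon>0$. The following is a form of \cite[Proposition 4.3.18]{FOOO}.

\begin{lemma}\label{alg}
Suppose that a chain map $f$ and the differentials of its source and target are $\epsilon$-gapped, with $\epsilon>0$. If the zero-area part of $f$ is a quasi-isomorphism, then $f$ is a homotopy equivalence.
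\end{lemma}

\begin{proof}
Let $\partial$ be the differential of the cone of $f$. Its zero-area part $\partial_0$ is an acyclic differential on a vector space, so $\partial_0h+h\partial_0=1$ for some $h$. Extend $h$ to the cone. Then $\theta=\partial h+h\partial$ commutes with $\partial$ and is congruent to $1$ modulo $T^\epsilon$. The geometric series inverts $\theta$, and $h\theta^{-1}$ contracts the cone.
\end{proof}

The \emph{telescope} $\Tel(C_n,\alpha_n)$ of chain maps $\alpha_n:C_n\to C_{n+1}$ is the completion of $\bigoplus_n(C_n\oplus\mathsf qC_n)$, with differential $x+\mathsf qy\mapsto\partial x+\alpha_ny+y+\mathsf q\,\partial y$. Each $C_n$ is a subcomplex. For complexes over $\Z_2$, where there is no completion, the telescope has homology $\varinjlim H(C_n)$.

\subsection{Symplectic geometry}

\subsubsection{Hamiltonian actions}\label{sec:ham}

From now on $G$ acts freely on $Z$. Then $\pi:Z\to\oX$ is a principal bundle, $\omega|_Z=\pi^*\overline\omega$, and $L_j=\pi^{-1}(\oL_j)$. Discs in $\oX$ lift to $Z$, so the $\oL_j$ are relatively exact. Put $Y=L_0\cap L_1$. We record a linear fact: if $z\in Y$ and $a_j,a_j'\in T_zL_j$, then
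\begin{equation}\label{lin}
a_0+a_1-a_0'-a_1'\in T_z(Gz)\quad\Longrightarrow\quad\omega(a_0,a_1)=\omega(a_0',a_1').
\end{equation}
Indeed $Gz\subset Y$, so both differences $a_j-a_j'$ lie in $T_zL_0\cap T_zL_1$ and are $\omega$-orthogonal to all four vectors.

\emph{$G$-convexity} provides an invariant almost complex structure $J_C$ and an invariant proper function $\rho\geq0$ such that, outside a compact set, $\rho$ is weakly plurisubharmonic and $d\rho(J_CX_\xi)=\langle\mu,\xi\rangle$ for $\xi\in\mathfrak g$. Admissible almost complex structures are compatible with $\omega$ and equal $J_C$ outside a compact set. Fix an invariant one, $J_G$. It induces $\overline J_G$ on $\oX$ through the isomorphism $d\pi:TZ\cap J_GTZ\to T\oX$.

Choose $c$ so that $\{\rho<c\}$ contains the $L_j$ and these compact sets. We only use structures on $X$ and $\oX$ which agree with $J_G$ and $\overline J_G$ where $\rho\geq c$. Let $\chi\geq0$ be a smooth convex function vanishing exactly on $(-\infty,c]$, and put
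$$\psi=\chi\circ\rho,\qquad\lambda=-d\psi\circ J_G.$$
Then $\psi$ is weakly plurisubharmonic everywhere, that is, $d\lambda(\zeta,J_G\zeta)\geq0$. On $Z$ the invariant form $\lambda$ kills the orbit directions, so
\begin{equation}\label{desc}
\lambda|_Z=\pi^*\overline\lambda,\qquad\overline\lambda=-d\overline\psi\circ\overline J_G,
\end{equation}
where $\overline\psi$ is induced by $\psi$. Restricting $d\lambda$ to $TZ\cap J_GTZ$ shows that $\overline\psi$ is weakly plurisubharmonic too. The maximum principle therefore keeps Floer strips in $X$ and $\oX$ inside the compact sets $\{\psi=0\}$ and $\{\overline\psi=0\}$. If $X$ is compact, take $\rho=\psi=0$ and $c=1$.

\subsubsection{Floer homology of Lagrangians in clean intersection}

Let $K_0,K_1\subset M$ be closed relatively exact Lagrangians meeting cleanly along $K$. Fix a Morse--Smale pair on $K$ and a path $J_t$ of almost complex structures. A \emph{cascade} is a finite chain of nonconstant $J_t$-holomorphic strips with boundary on $(K_0,K_1)$, each taken up to translation, joined by negative gradient segments in $K$. The complex $FC(K_0,K_1)$ is the free $\Lambda_0$-module on the critical points. Its differential counts rigid cascades with weight $T^{\mathrm{area}}$.

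Chains which repeat a strip need a convention. Either a Maslov index hypothesis discards them by a dimension count, or the path on each strip depends on the lengths of the segments \cite[Appendix A]{SC}. Our arguments apply with either convention.

\begin{lemma}\label{gap}
For $(X,L_0,L_1)$ there is $\hbar>0$ such that every nonconstant strip, for every path close to $J_G$, has area greater than $\hbar$. The same holds for $(\oX,\oL_0,\oL_1)$ and $\overline J_G$.
\end{lemma}

\begin{proof}
Otherwise there are nonconstant strips $u_\nu$, for paths converging to $J_G$, whose areas tend to $0$. Gromov compactness, applied to their translates, gives $\sup|du_\nu|\to0$. The arcs $u_\nu(s,\cdot)$ join $L_0$ to $L_1$, so the images approach $Y$. By cleanness, a neighbourhood of $Y$ deformation retracts to $Y$ preserving both $L_j$. On it $\omega$ has a primitive vanishing on both $L_j$. So $u_\nu$ has area zero for large $\nu$, a contradiction. The proof in $\oX$ is the same.
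\end{proof}

\subsubsection{Quilts as triangles}\label{sec:tri}

Take a second triple $(M',K_0',K_1')$ and a Lagrangian $\Gamma\subset M^-\times M'$ meeting each $K_j\times K_j'$ cleanly. We regard a quilted strip, with left half $v$ in $M$ and right half $u$ in $M'$, as the map $w(s,t)=(v(-s,t),u(s,t))$ on
$$S=\big([0,\infty)\times[0,1]\big)\setminus\{(0,0),(0,1)\}.$$
This is a disc with three boundary punctures. A \emph{triangle} is such a map which sends the side $t=j$ to $K_j\times K_j'$ and the \emph{seam} $s=0$ to $\Gamma$, converges at the punctures, and solves $(dw-X_H)^{0,1}=0$. Here the almost complex structure $(-J)\oplus J'$ depends on the point of $S$ and agrees with the strip data for large $s$. The Hamiltonian term $H$ vanishes on $\partial S$ and near the punctures. The limit at $s=\infty$ is denoted $\ev(w)\in K\times K'$.

A \emph{triangle cascade} from $p$ to $q$ consists of a triangle, a cascade in $M$ running from $p$ to the first component of $\ev(w)$, and a cascade in $M'$ running from the second component to $q$. In the length-dependent convention the triangle is one more vertex of the chain, and its structure near $s=\infty$ is the one assigned to that vertex.

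We use the following standard analysis. See \cite[Sections 8--9]{Sei} for polygons. For the behaviour at a clean puncture, which is a local matter, see \cite[Sections 3--7]{Sch} and \cite[Section 7.1]{FOOO}.
\begin{itemize}
\item[(A1)] Solutions converge exponentially at the punctures. The linearized operator is Fredholm on sections that converge to tangent vectors of the intersections, with a small exponential weight. Area is locally constant on the corresponding Banach manifold of maps.
\item[(A2)] Solutions with convergent data, area bounded above and images in a compact set have a subsequence converging up to sphere bubbles, disc bubbles and strips broken off at the punctures. No area is lost. If nothing bubbles or breaks off, they converge in the Banach manifold of (A1).
\item[(A3)] A rigid, transversely cut out configuration in which a strip meets a strip or a triangle at a puncture is the limit of exactly one end of the space of unbroken solutions with the same incidence conditions.
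\end{itemize}
These facts also hold in families over a closed manifold.

\emph{Reference data} are data with $H=0$ and with $J,J'$ independent of the point of $S$. Data are \emph{close} to them if the difference is $C^\infty$-small and supported in a fixed compact part of the target, and $H$ is supported in a fixed compact part of $S$.

\begin{lemma}\label{const}
Let $\ell_0,\ell,\ell_1\subset(V,\Omega)$ be the tangent spaces to $K_0\times K_0'$, $\Gamma$, $K_1\times K_1'$ at a constant triangle for reference data. Suppose that
\begin{equation}\label{star}
\Omega(x_0,x_1)=0\quad\text{whenever }x_j\in\ell_j\text{ and }x_0+x_1\in\ell.
\end{equation}
Then the linearized operator is onto, and its kernel consists of constants.
\end{lemma}

\begin{proof}
The operator is $\bar\partial$ on maps $S\to V$ with linear boundary conditions. Write $I$ for the complex structure of $V$. An element of the kernel has zero area by Stokes' theorem, so it is constant.

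Under the pairing $\int\Omega(\eta\wedge\cdot)$, an element of the cokernel is a closed antilinear $V$-valued $1$-form $\eta$ whose restriction to each side takes values in the subspace of that side. The weight is small, so on each strip-like end $\eta$ converges exponentially to $r\,ds-Ir\,dt$, with $r$ in both adjacent subspaces. Testing against a section equal to $r$ near this puncture and $0$ near the others gives $|r|^2=0$.

Hence $\eta=dg$, where $g:S\to V$ is antiholomorphic, extends continuously to the punctures, and sends each side into a translate of its subspace. The displacements of $g$ along the sides are vectors $x_0\in\ell_0$, $x\in\ell$, $x_1\in\ell_1$ with sum zero. The translates are isotropic, so $\int g^*\Omega$ is the area $\pm\frac12\Omega(x_0,x_1)$ of the straight triangle with the same vertices. This vanishes by \eqref{star}. So $g$ is constant and $\eta=0$.
\end{proof}

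\begin{lemma}\label{small}
Let $a\geq0$. Suppose that:
\begin{enumerate}
\item for data close to the reference, triangles stay in a fixed compact set and degenerate only by shedding strips at $s=\infty$;
\item reference triangles and strips of area at most $a$ are constant;
\item the constant triangles are regular, and $\ev$ maps their moduli space diffeomorphically onto the graph of a map $\varphi:K\to K'$.
\end{enumerate}
Then, for data close enough to the reference, triangles of area at most $a$ have area $0$, and $\ev$ maps their moduli space diffeomorphically onto the graph of a map homotopic to $\varphi$. This also holds in families over a closed manifold, and with a point constraint to a closed submanifold regarded as part of the data.
\end{lemma}

\begin{proof}
Take triangles of area at most $a$ for data converging to the reference. Every piece of their limit (A2) has area in $[0,a]$, so is constant. Thus nothing breaks off, and a subsequence converges to a constant triangle in the Banach manifold. So, for close data, all triangles of area at most $a$ lie in any prescribed neighbourhood of the compact manifold of constants. In a small such neighbourhood the area is $0$, and by the implicit function theorem the solutions form a $C^1$-small deformation of that manifold. A $C^1$-small deformation of the graph of $\varphi$ is the graph of a nearby map.
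\end{proof}

In this situation a triangle cascade of area $0$ contains no strips. It is a point of an unstable manifold $W^u(p)$ which the nearby map sends into a stable manifold $W^s(q)$. For regular data, the count of these points is the Morse chain map inducing $\varphi_*$ on homology \cite[Proposition 2.8.2]{KM}.

\subsection{Equivariant Morse homology}

Write $EG$ as an increasing union of closed free $G$-manifolds $E_n$, with equivariant embeddings $\iota_n:E_n\to E_{n+1}$. Put
$$B_n=E_n/G,\qquad L_j^n=L_j\times_GE_n,\qquad Y_n=Y\times_GE_n.$$
Maps induced by $\iota_n$ are also denoted $\iota_n$. We have $\varinjlim H_*(Y_n)=H_*(Y\times_GEG)$.

\begin{lemma}\label{section}
For some $N$, the bundle $L_0^N\to\oL_0$ has a smooth section $\sigma$. The composite $\oY\xrightarrow{\sigma}Y_N\to Y\times_GEG$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
The bundle $L_0\times_GEG\to\oL_0$ has contractible fibre, hence a continuous section. Its image is compact, so lies in some $L_0^N$, where we can smooth it. The composite is a section of $Y\times_GEG\to\oY$, and this projection is a weak homotopy equivalence.
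\end{proof}

\section{Equivariant Lagrangian Floer homology}

\subsection{Symplectic Borel spaces and increments}\label{sec:def}

We recall the definition from \cite{Caz,SC}. Let $X_n=(X\times T^*E_n)\red G$. It contains the Lagrangians $L_j^n$, which meet cleanly along $Y_n$. Choose connection forms $A_n$ on $E_n\to B_n$ with $\iota_n^*A_{n+1}=A_n$. Every point of $X_n$ has the form
$$[x,\,e,\,\beta-\langle\mu(x),A_n\rangle],\qquad\beta\in T^*_{[e]}B_n.$$
Sending it to $\beta$ defines a bundle $\varpi:X_n\to T^*B_n$ with symplectic fibre $X$ and structure group $G$. The Lagrangian $L_j^n$ lies over the zero section, with fibre $L_j$.

One uses \emph{split} almost complex structures: the sum of one on the fibres and the horizontal lift of one on $T^*B_n$. For these $\varpi$ is holomorphic. The reference structure is $J_G$ on every fibre. The \emph{increment correspondence} is
$$\mathcal I_n=\big\{([x,e,\iota_n^*\gamma],[x,\iota_ne,\gamma])\big\}\subset X_n^-\times X_{n+1},$$
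where $\gamma$ ranges over the covectors at $\iota_ne$ that satisfy the moment map equation. It lies over the conormal relation $\{(\iota_n^*\beta,\beta)\}$, and it is the diagonal in each fibre.

Put $C_n=FC(L_0^n,L_1^n)$. Counting rigid triangle cascades for $\mathcal I_n$, with a small Hamiltonian term and weight $T^{\mathrm{area}}$, defines $\alpha_n:C_n\to C_{n+1}$. Then $FH^G_*(L_0,L_1;\Lambda_0)$ is the homology of
$$FC^G=\Tel(C_n,\alpha_n).$$

Theorem \ref{main} presupposes that these definitions make sense, and this is what we take from \cite{SC}. Namely, generic data near the reference are regular, the $\mathcal I_n$-triangles have the compactness property (1) of Lemma \ref{small}, the counts give differentials and chain maps, and the two homologies do not depend on the data.

\subsection{Gapping}

\begin{prop}\label{tel}
If the data of each stage are close enough to the reference, then the differential of $FC^G$ is $\hbar$-gapped. Its zero-area part has homology $H_*(Y\times_GEG)$, and the inclusion of $C_n$ induces the natural map from $H_*(Y_n)$.
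\end{prop}

\begin{proof}
A strip in $X_n$ projects to a holomorphic strip in $T^*B_n$ with boundary on the zero section, which is constant by Stokes' theorem. So it lies in a fibre, and Lemma \ref{gap} applies with a constant $\hbar$ independent of $n$. Modulo $T^\hbar$, the differential of $C_n$ is therefore the Morse differential of $Y_n$.

We apply Lemma \ref{small} to $\mathcal I_n$ with $a=\hbar$. A reference triangle also has constant projection, since the Liouville form of $(T^*B_n)^-\times T^*B_{n+1}$ vanishes on the three projected boundary conditions. In the fibre the seam condition is the diagonal, so the two halves join to form a $J_G$-holomorphic strip in $X$. This gives (2).

The constant triangles form the graph of $\iota_n:Y_n\to Y_{n+1}$. To check \eqref{star} at $([z,e],[z,\iota_ne])$, lift the two components of $x_j$ to $L_j\times E_n$ and $L_j\times E_{n+1}$. Let $a_j,a_j'\in T_zL_j$ be the $X$-components of the lifts. The zero sections are Lagrangian, so
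$$\Omega(x_0,x_1)=\omega(a_0',a_1')-\omega(a_0,a_1).$$
If $x_0+x_1$ is tangent to $\mathcal I_n$, then $a_0+a_1$ and $a_0'+a_1'$ agree modulo the orbit. So \eqref{lin} gives \eqref{star}, and Lemma \ref{const} gives (3).

Thus $\alpha_n$ is congruent modulo $T^\hbar$ to a Morse chain map inducing $(\iota_n)_*$. The zero-area part of $FC^G$ is the telescope of these maps.
\end{proof}

\section{Proof of the main theorem}

\subsection{Triangles in the fibres}

Fix $N$ and $\sigma$ as in Lemma \ref{section}. For $b\in B_N$, let $X_b$ be the fibre of $\varpi$ over the zero covector at $b$. It is identified with $X$ up to the action of $G$. So it carries well-defined copies of $Z$, $L_j$, $\rho$, $\psi$, $J_G$ and $\pi:Z\to\oX$, and the copies of $L_j$ sweep out $L_j^N$. The Marsden--Weinstein correspondence
$$\Pi=\{(\pi(z),z)\mid z\in Z\}\subset\oX^-\times X_b$$
is Lagrangian and meets $\oL_j\times L_j$ cleanly along a copy of $L_j$.

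We consider pairs $(b,w)$, where $b\in B_N$ and $w$ is a triangle in $\oX^-\times X_b$ with seam on $\Pi$ and halves $v,u$. Thus $\ev(b,w)\in\oY\times Y_N$. We impose the constraint
\begin{equation}\label{constraint}
u(1,0)\in\sigma(\oL_0)\subset L_0^N.
\end{equation}
The data depend smoothly on $b$. The almost complex structures equal the reference $\overline J_G,J_G$ near the two corners, and interpolate to the strip data of $\oX$ and $X_N$ for large $s$. The Hamiltonian term vanishes outside
$$U=\big((2,3)\times(0,1)\big)\times\{\overline\rho<c\}\times\{\rho<c\}.$$

\subsection{Convexity and bubbling}

\begin{lemma}\label{compact}
These triangles stay in $\{\overline\psi=0\}\times\{\psi=0\}$, and degenerate only by shedding strips at $s=\infty$.
\end{lemma}

\begin{proof}
Put $F(s,t)=\overline\psi(v(-s,t))+\psi(u(s,t))\geq0$. This function vanishes near the punctures and the sides $t=0,1$. Where $F>0$ the Hamiltonian term vanishes, so $\Delta F\geq0$ there. On the seam, the Cauchy--Riemann equations and \eqref{desc} give
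$$\partial_sF=\lambda(\partial_tu)-\overline\lambda(\partial_tv)=0.$$
Hence $0\le\int F\Delta F=-\int|\nabla F|^2$, and $F=0$.

Now (A2) applies. Spheres, and discs on $\oL_j\times L_j$, have zero area by relative exactness. A strip broken off at a corner is a disc $(v',u')$ whose boundary consists of an arc on $\Pi$ and an arc on $\oL_j\times L_j$. The disc retracts onto the first arc, so $v'$ has a lift $\tilde v$ to $Z$ which agrees with $u'$ on that arc. On the second arc $\tilde v$ lies in $\pi^{-1}(\oL_j)=L_j$. Gluing $\tilde v$ to $u'$ along the first arc gives a disc in $X$ with boundary on $L_j$. Its area, which is zero, is
$$\int u'^*\omega-\int v'^*\overline\omega,$$
and this is the area of $(v',u')$ in $\oX^-\times X$. Finally, a disc bubble on $\Pi$ can be deformed to a disc of the same kind, with constant second arc, by dragging part of its boundary along $\Pi$ to a corner of the triangle. So it too has zero area. None of these curves can therefore occur.
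\end{proof}

\subsection{The section map}

Let $D=FC(\oL_0,\oL_1)$. For critical points $p\in\oY$ and $q\in Y_N$, consider the triangle cascades from $p$ to $q$ whose triangle is a pair $(b,w)$ satisfying \eqref{constraint}. Define
$$\mathfrak S:D\to C_N,\qquad\mathfrak S(p)=\sum_q\ \sum_{\substack{\text{rigid such cascades}\\ \text{from }p\text{ to }q}}T^{\mathrm{area}}\,q.$$

\begin{prop}\label{map}
For generic data close to the reference, and a generic section close to $\sigma$, this formula defines a chain map over $\Lambda_0$. Its zero-area part induces $\sigma_*:H_*(\oY)\to H_*(Y_N)$.
\end{prop}

\begin{proof}
\emph{Zero area.} We apply Lemma \ref{small} with $a=0$. Condition (1) is Lemma \ref{compact}, and (2) holds because reference solutions are holomorphic.

Without the constraint, the constant triangles are parametrized by $Y_N$. At one of them, lift the $\oX$-component of $x_j$ to $a_j\in T_zL_j$, and let $a_j'$ be the $X$-component. Then \eqref{lin} gives \eqref{star}, so the constants are regular in each fibre, and hence in the family. The map $u\mapsto u(1,0)$ on constants is the inclusion $Y_N\subset L_0^N$. It is transverse to $\sigma(\oL_0)$, because $Y_N$ is a union of fibres of $L_0^N\to\oL_0$. So the constrained constants are regular and form the graph of $\sigma|_{\oY}$, which is (3).

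It follows that all areas are nonnegative and that, once the data are regular, the zero-area count induces $\sigma_*$.

\emph{Transversality.} For generic strip data, the chains from $p$ to a free point of $\oY$, and those from a free point of $Y_N$ to $q$, form countably many manifolds. We include those with some segments of length zero. This does not involve $\Pi$: these are the usual half-cascades, of the kind found on either side of an increment. Regularity of a strip in $X_N$ is equivalent to its regularity in the family $(X_b)$. Indeed, its linearized operator projects to that of a constant strip in $T^*B_N$, which is onto with kernel $T_bB_N$.

Fix $(b,w)$ and restrict the linearized operator to sections of $w^*T(\oX\times X_b)$ tending to $0$ at $s=\infty$. The graph of $w$ meets $U$ near the side $t=0$, and inside $U$ variations of $H$ produce arbitrary $(0,1)$-forms. So a cokernel element annihilating these variations vanishes on an open set, and hence everywhere by unique continuation. Thus the universal space of triples $(b,w,H)$ is a manifold on which $\ev$ is a submersion to $\oY\times Y_N$. As usual, $H$ ranges here over a Floer $C_\varepsilon$-space.

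By the Sard--Smale theorem, for generic $H$ all the spaces of unconstrained triangle cascades are transversely cut out. Evaluation of $u$ at $(1,0)$ maps these countably many manifolds to $L_0^N$. A section can be moved in every fibre direction, so a generic section is transverse to all of these maps.

\emph{The chain map equation.} A bound on area bounds the number of strips, by Lemma \ref{gap}. By Lemma \ref{compact} the constraint passes to limits, and cascades of bounded area can degenerate in only three ways:
\begin{itemize}
\item[(a)] a gradient segment breaks at a critical point;
\item[(b)] a gradient segment shrinks to length zero;
\item[(c)] a strip breaks, or the triangle sheds a strip at $s=\infty$.
\end{itemize}
A strip shed by the triangle is a pair of strips, one in $\oX$ and one in $X_b$. We count each nonconstant member as a separate event and add it to the chain on its side. So (c) yields a cascade with one more strip and a segment of length zero.

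Each event lowers the expected dimension by one. Hence there are finitely many rigid cascades below any given area, and $\mathfrak S$ has coefficients in $\Lambda_0$. At an end of a one-dimensional space exactly one event occurs. By (A3), each rigid configuration with one segment of length zero is the limit of one end of type (b) and one of type (c), so these ends cancel in pairs. Area is additive, and by Morse gluing the ends of type (a) are counted by $\partial\mathfrak S+\mathfrak S\partial$. This sum therefore vanishes.
\end{proof}

\subsection{Finishing the proof}

Choose regular data as in Propositions \ref{tel} and \ref{map}. This is possible because the strip data on each manifold are subject to finitely many closeness conditions. Consider the chain map
$$\Phi:D\xrightarrow{\ \mathfrak S\ }C_N\hookrightarrow FC^G.$$
The differential of $FC^G$ is $\hbar$-gapped and $D$ has finite rank. So $\Phi$ and both differentials are $\epsilon$-gapped for some $\epsilon>0$. The zero-area part of $\Phi$ induces
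$$H_*(\oY)\xrightarrow{\ \sigma_*\ }H_*(Y_N)\longrightarrow H_*(Y\times_GEG),$$
which is an isomorphism by Lemma \ref{section}. By Lemma \ref{alg}, $\Phi$ is a homotopy equivalence. This proves Theorem \ref{main}.\qed

\section{Additional remarks}

\subsection{The role of the constraint}
Take $X=T^*G$ and let $L_0=L_1$ be the zero section. Then $\oX$ is a point, $X_N=T^*E_N$, and all reference triangles are constant. Without \eqref{constraint}, the generator of $D$ would go to the fundamental class of $E_N$, which dies in the telescope when $\dim E_N>0$. With the constraint it goes to the class of a point.

\subsection{Maps out of the telescope}
Let $P:FC^G\to D$ be any chain map whose zero-area part induces the Cartan isomorphism, as the map of \cite{SC} does. Lemma \ref{alg} applies to the endomorphism $P\Phi$ of the finite rank complex $D$. So $P$ is also a homotopy equivalence, and no uniform gap for $P$ is needed.

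\subsection{The monotone setting}
A monotone variant of the theorem is sketched in \cite[Section 5.2]{SC}. We make no claim about it here. One would have to control disc bubbles at the constrained point.

\end{document}
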